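\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\overline{\partial}}}
\newcommand{\ol}{\overline}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title{Short proofs in $L^2$ Aeppli-Bott-Chern Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$L^2$ Hodge theory, Bott-Chern cohomology, complete K\"ahler metrics,
Galois coverings}
\subjclass[2020]{53C55, 32Q15}

\begin{document}

\begin{abstract}
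We give short proofs of the three main theorems of Holt and Piovani on the $L^2$
Aeppli-Bott-Chern Hilbert complex. The common tool is an elementary lemma on sums
of squares of differential operators with orthogonal images. On a complete
K\"ahler manifold it splits the $L^2$ forms into five summands, from which the
results can be read off. On a Galois covering of a compact complex manifold, the
inequality between $L^2$ Hodge, Aeppli and Bott-Chern numbers follows from one
explicit injective map.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{Hilbert complex} \cite{BL} is a sequence of closed, densely defined
operators between Hilbert spaces, each mapping into the kernel of the next.
Holt and Piovani \cite{HP} studied the Hilbert complexes which come from the
\emph{Aeppli-Bott-Chern complex}, or \emph{ABC complex},
\[
\dots\to A^{p-1,q-2}\oplus A^{p-2,q-1}\xrightarrow{\delbar\oplus\del}A^{p-1,q-1}
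\xrightarrow{\del\delbar}A^{p,q}\xrightarrow{\del+\delbar}
A^{p+1,q}\oplus A^{p,q+1}\to\dots
\]
of a Hermitian manifold. Here $A^{p,q}$ denotes the smooth $(p,q)$-forms,
$(\delbar\oplus\del)(u,v)=\delbar u+\del v$, and
$(\del+\delbar)u=(\del u,\delbar u)$. Our purpose is to simplify the proofs of
their three main theorems. No result of \cite{HP} is assumed.

A differential operator $P$, with formal adjoint $P^*$, has a \emph{strong}
(minimal) closed extension $P_s$ and a \emph{weak} (maximal) one $P_w$ in $L^2$.
Put $s<w$, $s'=w$ and $w'=s$. If $QP=0$ and $a\le b$ in $\{s,w\}$, the unreduced
cohomology, the reduced cohomology and the harmonic space of the pair $(P,Q)$ are
\[
L^2H_{ab}:=\frac{\ker Q_b}{\im P_a},\qquad
L^2\bar H_{ab}:=\frac{\ker Q_b}{\ol{\im P_a}},\qquad
L^2\HH_{ab}:=\ker Q_b\cap\ker P^*_{a'}.
\]
We label by $BC$, $A$, $\del$, $\delbar$, $d$ the spaces of the five pairs
\[
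(\del\delbar,\del+\delbar),\quad(\delbar\oplus\del,\del\delbar),\quad
(\del,\del),\quad(\delbar,\delbar),\quad(d,d).
\]
If no bidegree is indicated, we take the direct sum over all bidegrees. We also
need the elliptic Laplacians of Varouchas \cite{V},
\[
\square_{BC}:=\del\delbar\delbar^*\del^*+(\del^*\del+\delbar^*\delbar)^2,\qquad
\square_A:=\delbar^*\del^*\del\delbar+(\del\del^*+\delbar\delbar^*)^2.
\]

The first theorem holds for an arbitrary metric.

\begin{theorem}[Section \ref{sec:herm}]\label{thm:herm}
Let $(M,g)$ be a Hermitian manifold, let $(P,Q)$ be the Bott-Chern or the Aeppli
pair, and let $a\le b$.
\begin{enumerate}[\upshape(1)]
\item There is an orthogonal decomposition
$L^2\Lambda^{p,q}=L^2\HH^{p,q}_{ab}\oplus\ol{\im P_a}\oplus\ol{\im Q^*_{b'}}$.
\item $L^2\bar H^{p,q}_{ab}\simeq L^2\HH^{p,q}_{ab}$.
\item Inclusion induces an isomorphism
$(\ker Q_b\cap C^\infty)/P(\D(P_a)\cap C^\infty)\simeq L^2H_{ab}$.
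\item If $\square_{BC}$ or $\square_A$ is essentially self-adjoint, then
$\del\delbar_s=\del\delbar_w$.
\item The identity induces a commutative diagram
\begin{equation}\label{eq:diagram}
\begin{tikzcd}[row sep=small]
&L^2\bar H_{BC,sw}\arrow[dl]\arrow[d]\arrow[dr]&\\
L^2\bar H_{\del,sw}\arrow[dr]&L^2\bar H_{d,sw}\arrow[d]&
L^2\bar H_{\delbar,sw}\arrow[dl]\\
&L^2\bar H_{A,sw}&
\end{tikzcd}
\end{equation}
\end{enumerate}
\end{theorem}

The second extends the Hodge theory of compact K\"ahler manifolds. A
non-negative self-adjoint operator has a \emph{spectral gap} if its spectrum
misses some interval $(0,c)$.

\begin{theorem}[Section \ref{sec:kahler}]\label{thm:kahler}
Let $(M,g)$ be a complete K\"ahler manifold, and let $\Delta$ be the self-adjoint
extension of $\Delta_\delbar=\delbar\delbar^*+\delbar^*\delbar$. Then
$\del\delbar_s=\del\delbar_w$, and the following hold.
\begin{enumerate}[\upshape(1)]
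\item For all $a\le b$, the five harmonic spaces $L^2\HH_{ab}$ are equal to
$\ker\Delta$.
\item Every map in \eqref{eq:diagram} is an isomorphism.
\item If $\alpha\in\ker\del_w\cap\ker\delbar_w$ belongs to one of the spaces
\[
\ol{\im\del\delbar_s},\quad\ol{\im d_s},\quad\ol{\im\del_s},\quad
\ol{\im\delbar_s},\quad\ol{\im\del_s}+\ol{\im\delbar_s},
\]
then it belongs to all of them.
\item If $\Delta$ has a spectral gap, then $L^2H_{BC,ab}=L^2\bar H_{BC,ab}$ and
$L^2H_{A,ab}=L^2\bar H_{A,ab}$ for all $a\le b$.
\end{enumerate}
\end{theorem}

In \cite{HP} the equality $\del\delbar_s=\del\delbar_w$ is part of (4). Piovani
\cite[Theorem 1.2]{P} later removed the spectral gap assumption from it.

For the third theorem, let $\widetilde M\to M$ be a Galois covering with group
$\Gamma$, and lift a Hermitian metric from $M$. Denote by
$h^{p,q}_{\delta,\Gamma}(M)$ the von Neumann dimension of the space
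$L^2\HH^{p,q}_{\delta,sw}$ of $\widetilde M$.

\begin{theorem}[Section \ref{sec:cover}]\label{thm:cover}
For every Galois covering of a compact complex manifold $M$,
\[
h^{p,q}_{\del,\Gamma}(M)+h^{p,q}_{\delbar,\Gamma}(M)\le
h^{p,q}_{A,\Gamma}(M)+h^{p,q}_{BC,\Gamma}(M).
\]
\end{theorem}

For the trivial covering this is due to Angella and Tomassini
\cite[Theorem A]{AT}.

We now compare our arguments with the earlier ones. The proof of Theorem
\ref{thm:kahler} in \cite{HP} builds self-adjoint extensions of the
Kodaira-Spencer Laplacians \cite{KS} and of their fourth order parts. For the
spectral gap it adapts an argument of Gromov \cite{G}, and it needs a further
auxiliary Laplacian in the Aeppli case. The proof of
$\del\delbar_s=\del\delbar_w$ in \cite{P} goes through the essential
self-adjointness of $\square_A$ and $\square_{BC}$, which is obtained from a
criterion of Kohn for sums of self-adjoint operators. Our proof of Theorem
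\ref{thm:kahler} uses no Aeppli or Bott-Chern Laplacian and no sum of
self-adjoint operators. It consists of Lemma \ref{lem:main} applied to $\Delta$
and $\Delta^2$.

The proof of Theorem \ref{thm:cover} in \cite{HP} follows \cite{AT}. It uses six
auxiliary $\Gamma$-modules, the two five-term exact sequences of Varouchas, and
the symmetries given by conjugation. We replace all of this by the map
\eqref{eq:T}.

Several ingredients are borrowed. Lemma \ref{lem:main}(a) is a variant of
\cite[Lemma 3.8]{BL}, and its proof uses the standard description of the
complement of the minimal domain in the maximal one (cf.\ \cite{KM}). The formula
for $\Delta^2$ in Section \ref{sec:kahler} is classical and appears in \cite{HP},
and the orthogonality of its four terms is used in \cite{P}. The resulting
decomposition is an $L^2$ version of the splitting into dots and squares of
\cite[Section 5]{DGMS}. Points (1)--(3) of Theorem \ref{thm:herm} are instances
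of the theory in \cite{BL}, and we include direct proofs for completeness. The
algebra behind \eqref{eq:T} is the familiar exactness of
$H_{BC}\to H_\del\oplus H_\delbar\to H_A$ for smooth forms. Injecting harmonic
forms into a small spectral subspace is the method which Bei and Piovani
\cite{BP} used, with different operators, for the $L^2$ Fr\"olicher inequality.

Section \ref{sec:ext} contains the lemma. Sections \ref{sec:herm},
\ref{sec:kahler} and \ref{sec:cover} prove the three theorems, and Section
\ref{sec:rem} collects some remarks.

\section{Closed extensions and sums of squares}\label{sec:ext}

Let $P$ be a differential operator between Hermitian vector bundles on a
Riemannian manifold. A \emph{test section} is a smooth section with compact
support. The operator $P_s$ is the closure of $P$ on test sections, and $P_w$ is
$P$ acting on $\{u\in L^2\mid Pu\in L^2\}$. Derivatives are always taken in the
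sense of distributions. The Hilbert adjoint of $P_a$ is $P^*_{a'}$. When
$P_s=P_w$ we drop the subscript. If $P=P^*$, this equality means that $P$ is
essentially self-adjoint on test sections.

We write
\[
V(P):=\ol{\{P\varphi\mid\varphi\text{ a test section}\}}=\ol{\im P_s}.
\]
Directly from the definition,
\[
V(P)^\perp=\ker P^*_w,\qquad V(PQ)\subseteq V(P),\qquad
V(P)\perp V(Q)\ \text{ if }Q^*P=0.
\]

\begin{lemma}\label{lem:main}
Let $Q_1,\dots,Q_r$ be differential operators with values in the same bundle $E$,
such that $Q_j^*Q_i=0$ for $i\ne j$. Assume that $L:=\sum_iQ_iQ_i^*$ is
essentially self-adjoint.
\begin{enumerate}[\upshape(a)]
\item For each $Q_i$ and each $Q_i^*$, the strong and weak extensions agree.
\item $\ker L=\bigcap_i\ker Q_i^*$, and there is an orthogonal decomposition
\[
L^2E=\ker L\oplus V(Q_1)\oplus\dots\oplus V(Q_r).
\]
\item If $u\in\D(L)$, then $Q_i^*u\in\D(Q_i)$ and $Q_iQ_i^*u$ is the component of
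$Lu$ in $V(Q_i)$. In particular, if $L$ has a spectral gap, then
$\im Q_i=V(Q_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u\in\D((Q_i^*)_w)$ be orthogonal to all test sections for the graph inner
product. This means that $u=-Q_iQ_i^*u$. Hence $Q_j^*u=0$ for $j\ne i$, and so
$Lu=-u$. Since $L_w=L_s$ is non-negative, $u=0$. Thus $(Q_i^*)_s=(Q_i^*)_w$, and
taking adjoints gives $(Q_i)_w=(Q_i)_s$.

(b), (c) The spaces $V(Q_i)$ are mutually orthogonal. The orthogonal complement of
their sum is $\bigcap_i\ker Q_i^*$, which is contained in $\ker L$. Given
$u\in\D(L)$, choose test sections $\varphi_k\to u$ with $L\varphi_k\to Lu$. The
identity
\[
\sum_i\|Q_i^*\varphi\|^2=\la L\varphi,\varphi\ra,
\]
applied to $\varphi_k-\varphi_l$, shows that $Q_i^*\varphi_k\to Q_i^*u$ in $L^2$.
The identity therefore holds for $u$, so $\ker L\subseteq\bigcap_i\ker Q_i^*$ and
(b) follows. Moreover $Q_iQ_i^*\varphi_k$ is the component of $L\varphi_k$ in
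$V(Q_i)$, so it converges to the component of $Lu$. This gives the first claim in
(c). The second follows because a spectral gap gives
$\im L=(\ker L)^\perp\supseteq V(Q_i)$.
\end{proof}

\section{The ABC complex of a Hermitian manifold}\label{sec:herm}

The ABC complex is elliptic \cite[Section II]{V}, \cite[Lemma 2]{St}. That is, for
two consecutive differentials $P,Q$, of orders $l,k$ respectively, the operator
\[
\square(P,Q):=(PP^*)^k+(Q^*Q)^l
\]
is elliptic. For the Bott-Chern and Aeppli pairs it is $\square_{BC}$ and
$\square_A$. We use elliptic regularity in the following form. If $\square$ is
elliptic of positive order, then $u$ is smooth whenever $\square u$ is smooth, and
also whenever $\square^mu\in L^2$ for all $m\ge0$.

\begin{proof}[Proof of Theorem \ref{thm:herm}]
(1), (2) Since $QP=0$, we have $\im P_s\subseteq\ker Q_s$ and
$\im P_w\subseteq\ker Q_w$. Hence $\ol{\im P_a}\subseteq\ker Q_b$. As
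$(\im P_a)^\perp=\ker P^*_{a'}$, we obtain
\begin{equation}\label{eq:cycles}
\ker Q_b=L^2\HH_{ab}\oplus\ol{\im P_a}.
\end{equation}
This holds for each of the five pairs. It gives (2), and also (1) because
$(\ker Q_b)^\perp=\ol{\im Q^*_{b'}}$.

(3) For surjectivity, let $\alpha\in\ker Q_b$. The operator $B:=P_aP^*_{a'}$ is
non-negative and self-adjoint by von Neumann's theorem. Put
$\alpha_0:=1_{[0,1]}(B)\alpha$. Then $\alpha-\alpha_0\in\im B\subseteq\im P_a$, so
$\alpha_0\in\ker Q_b$ represents the class of $\alpha$. It is smooth, because
$\square(P,Q)^m\alpha_0=B^{km}\alpha_0\in L^2$ for all $m$.

For injectivity, let $P_a\beta$ be smooth. We may assume $\beta\perp\ker P_a$. If
$R$ is the differential preceding $P$, then $V(R)\subseteq\ker P_a$, so
$R^*\beta=0$. Hence $\square(R,P)\beta$ is a positive power of $P^*P$ applied to
$\beta$. This is smooth, and therefore so is $\beta$.

(4) Apply Lemma \ref{lem:main}(a) with $Q_1=\del\delbar$ and
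$Q_2=\del^*\del+\delbar^*\delbar$ in the case of $\square_{BC}$, and with
$Q_1=\delbar^*\del^*$ and $Q_2=\del\del^*+\delbar\delbar^*$ in the case of
$\square_A$.

(5) For $\delta\in\{\del,\delbar,d\}$, the relations
$\del\delbar=-\delbar\del=d\delbar=\del d$ give
\[
\ker(\del+\delbar)_w\subseteq\ker\delta_w\subseteq\ker\del\delbar_w,\qquad
V(\del\delbar)\subseteq V(\delta)\subseteq V(\delbar\oplus\del).\qedhere
\]
\end{proof}

\section{Complete K\"ahler metrics}\label{sec:kahler}

Let $(M,g)$ be complete and K\"ahler. We rely on two classical results.

\begin{itemize}
\item The K\"ahler identities \cite[Chapter VI, Section 6]{De}: each of
$\del,\del^*$ anticommutes with each of $\delbar,\delbar^*$, and
$\Delta_\del=\Delta_\delbar=\frac12\Delta_d$.
\item Chernoff's theorem \cite[Theorem 2.2]{Ch}: on a complete Riemannian
manifold, if $D=D^*$ is of first order and its symbol satisfies
$|\sigma_D(x,\xi)|\le C|\xi|$, then all powers of $D$ are essentially
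self-adjoint.
\end{itemize}

Taking $D=\delbar+\delbar^*$, we see that $\Delta_\delbar$ and $\Delta_\delbar^2$
are essentially self-adjoint. The closure of the latter must be its self-adjoint
extension $\Delta^2$. So it has the same kernel $\HH$ as $\Delta$, and it has a
spectral gap when $\Delta$ does. Taking
$D=\left(\begin{smallmatrix}0&P^*\\P&0\end{smallmatrix}\right)$, we get $P_s=P_w$
for $P=\del+\delbar$ and for $P=\delbar\oplus\del$.

\begin{proposition}\label{prop:five}
The strong and weak extensions agree for $\del$, $\delbar$, $d$, $\del\delbar$ and
for their formal adjoints. There is an orthogonal decomposition
\begin{equation}\label{eq:five}
L^2\Lambda^{\bullet,\bullet}=\HH\oplus V(\del\delbar)\oplus V(\del\delbar^*)
\oplus V(\del^*\delbar)\oplus V(\del^*\delbar^*).
\end{equation}
The space $V(\del)+V(\delbar)$ is closed, and for each of the five pairs $(P,Q)$
\begin{equation}\label{eq:ker}
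\ker Q=\HH\oplus V(P).
\end{equation}
\end{proposition}

\begin{proof}
For $\delta\in\{\del,\delbar,d\}$, Lemma \ref{lem:main} applies to
$\delta\delta^*+\delta^*\delta$. It gives the claim about the extensions of
$\delta$ and $\delta^*$, and
\begin{equation}\label{eq:three}
L^2\Lambda^{\bullet,\bullet}=\HH\oplus V(\delta)\oplus V(\delta^*).
\end{equation}
Since $\ker\delta=V(\delta^*)^\perp$, this proves \eqref{eq:ker} for the pairs
$(\delta,\delta)$.

Now let $X,X'\in\{\del,\del^*\}$ and $Y,Y'\in\{\delbar,\delbar^*\}$. By
anticommutation,
\[
(X'Y')^*XY=(X'^*X)(Y'^*Y),\qquad
\sum_{X,Y}XY(XY)^*=\sum_{X,Y}(XX^*)(YY^*)=\Delta_\delbar^2.
\]
The first expression vanishes unless $X=X'$ and $Y=Y'$. So Lemma \ref{lem:main}
applies to the four products $XY$. It gives \eqref{eq:five} and the claim about
the extensions of $\del\delbar$ and its adjoint.

We have $V(XY)\subseteq V(X)\cap V(Y)$. Comparing \eqref{eq:five} with
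\eqref{eq:three}, we find
\[
V(X)=V(X\delbar)\oplus V(X\delbar^*),\qquad V(Y)=V(\del Y)\oplus V(\del^*Y).
\]
Thus $V(\del)+V(\delbar)$ is the sum of the three middle terms of
\eqref{eq:five}. In particular it is closed, so it equals $V(\delbar\oplus\del)$.
Likewise $V(\del^*)+V(\delbar^*)$ is the sum of the last three terms. Therefore
\begin{align*}
\ker(\del+\delbar)&=\bigl(V(\del^*)+V(\delbar^*)\bigr)^\perp
=\HH\oplus V(\del\delbar),\\
\ker\del\delbar&=V(\del^*\delbar^*)^\perp=\HH\oplus V(\delbar\oplus\del).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kahler}]
We have shown that $\del\delbar_s=\del\delbar_w$, and that none of the spaces
involved depends on $a$ or $b$.

(1) Compare \eqref{eq:ker} with \eqref{eq:cycles}.

(2) By \eqref{eq:ker}, the inclusion of $\HH$ induces an isomorphism onto each
space in \eqref{eq:diagram}. These isomorphisms commute with the arrows.

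(3) Each of the five spaces contains $V(\del\delbar)$ and is orthogonal to $\HH$.
So each meets $\ker\del\cap\ker\delbar=\HH\oplus V(\del\delbar)$ exactly in
$V(\del\delbar)$.

(4) Lemma \ref{lem:main}(c), applied to $\Delta^2$, gives
$\im\del\delbar=V(\del\delbar)$. Applied to $\Delta$, it gives
\[
\im(\delbar\oplus\del)\supseteq\im\del+\im\delbar=V(\del)+V(\delbar)
=V(\delbar\oplus\del).\qedhere
\]
\end{proof}

\section{The inequality on Galois coverings}\label{sec:cover}

Let $M$ be compact, and work on $\widetilde M$ with the lifted metric. Fix $(p,q)$
and abbreviate $\HH_\delta:=L^2\HH^{p,q}_{\delta,sw}$. Let $W^k$ be the completion
of the test forms in the Sobolev norm $\sum_{j\le k}\|\nabla^ju\|$. A differential
operator of order $m$ lifted from $M$ maps $W^{k+m}$ continuously to $W^k$.

A formally self-adjoint elliptic operator of order $m$ lifted from $M$ is
essentially self-adjoint \cite[Proposition 3.1]{At}, and its domain is $W^m$
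\cite{Sh}. (For the domain, sum the interior elliptic estimate over the translates
of a bounded neighbourhood of a fundamental domain.) Hence Lemma \ref{lem:main}
applies to
\[
\square_A=\delbar^*\del^*\del\delbar+S^2,\qquad S:=\del\del^*+\delbar\delbar^*,
\]
and $\D(\square_A)=W^4$. For $u\in W^4$ we have
$\la Su,u\ra=\|\del^*u\|^2+\|\delbar^*u\|^2$, so Lemma \ref{lem:main}(b) gives
$\ker\square_A=\HH_A$.

The von Neumann dimension of a closed $\Gamma$-invariant space $U$ of $L^2$ forms
is
\[
\dim_\Gamma U:=\int_F\sum_i|e_i|^2,
\]
where $\{e_i\}$ is an orthonormal basis of $U$ and $F$ is a relatively compact
fundamental domain. We use three standard properties \cite[Theorem 1.12]{Lu}.
\begin{itemize}
\item It is additive on direct sums.
\item If there is a bounded, injective, $\Gamma$-equivariant map $U\to U'$, then
$\dim_\Gamma U\le\dim_\Gamma U'$.
\item If $U_1\supseteq U_2\supseteq\dots$ and $\dim_\Gamma U_1<\infty$, then
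$\dim_\Gamma U_n\to\dim_\Gamma\bigcap_nU_n$.
\end{itemize}
Two lifted metrics give equivalent $L^2$ norms, hence the same reduced cohomology.
By \eqref{eq:cycles} and the second property, the numbers
$h^{p,q}_{\delta,\Gamma}(M)$ do not depend on the metric.

For $\eps>0$ let $E_\eps:=1_{[0,\eps]}(\square_A)$, acting on $(p,q)$-forms. Let
$\Pi$ be the orthogonal projection onto $\HH_{BC}$.

\begin{proposition}\label{prop:inj}
For every $\eps>0$, the following map is injective:
\begin{equation}\label{eq:T}
\HH_\del\oplus\HH_\delbar\longrightarrow\HH_{BC}\oplus\im E_\eps,\qquad
(\alpha,\beta)\longmapsto\bigl(\Pi(\alpha+\beta),\,E_\eps(\alpha-\beta)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $(\alpha,\beta)$ be in the kernel. Since $E_\eps(\alpha-\beta)=0$, the
spectral theorem gives $\alpha-\beta=\square_A\eta$ with $\eta\in W^4$. As
$\del\delbar(\alpha-\beta)=0$, this form has no component in
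$V(\delbar^*\del^*)$. By Lemma \ref{lem:main}(c),
\[
\alpha-\beta=S^2\eta=\del u+\delbar v,\qquad
u:=\del^*S\eta\in W^1,\quad v:=\delbar^*S\eta\in W^1.
\]
In particular $\del u\in V(\del)$ and $\delbar v\in V(\delbar)$. The $L^2$ form
\[
\zeta:=\alpha-\del u=\beta+\delbar v
\]
is both $\del$-closed and $\delbar$-closed, so
$\zeta\in\HH_{BC}\oplus V(\del\delbar)$ by \eqref{eq:cycles}.

The form $\alpha+\beta$ is orthogonal to $\HH_{BC}$ by assumption. It is also
orthogonal to $V(\del\delbar)$, because $\alpha\perp V(\del)$ and
$\beta\perp V(\delbar)$. Therefore
\[
0=\la\zeta,\alpha+\beta\ra=\la\alpha-\del u,\alpha\ra+\la\beta+\delbar v,\beta\ra
=\|\alpha\|^2+\|\beta\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
The map \eqref{eq:T} is bounded and $\Gamma$-equivariant, so
\[
h^{p,q}_{\del,\Gamma}(M)+h^{p,q}_{\delbar,\Gamma}(M)\le
h^{p,q}_{BC,\Gamma}(M)+\dim_\Gamma\im E_\eps.
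\]
As $\eps\to0$, the spaces $\im E_\eps$ decrease to $\ker\square_A=\HH_A$. It only
remains to recall why $\dim_\Gamma\im E_1<\infty$.

Every $u\in\im E_1$ is smooth, since $\square_A^mu\in L^2$ for all $m$. By the
closed graph theorem, $\sup_{\ol F}|u|\le C\|u\|$ on $\im E_1$. Apply Parseval's
identity to the components of $u\mapsto u(x)$ in an orthonormal frame at $x\in F$.
This gives $\sum_i|e_i(x)|^2\le C^2\rank\Lambda^{p,q}$ for an orthonormal basis
$\{e_i\}$ of $\im E_1$, and $F$ has finite volume.
\end{proof}

\section{Final remarks}\label{sec:rem}

\subsection{A gap in one degree}
Lemma \ref{lem:main} can be applied to $\Delta^2$ with $E=\Lambda^k_{\mathbb C}$.
Suppose that $\Delta$ has a spectral gap on $k$-forms, and let
$\alpha\perp\HH$ be a smooth $L^2$ $k$-form with $\del\alpha=\delbar\alpha=0$.
Then $\alpha=\Delta^2u$, where $u$ is smooth by ellipticity. By \eqref{eq:ker} and
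Lemma \ref{lem:main}(c), $\alpha=\del\delbar\beta$ with
$\beta=\delbar^*\del^*u$ smooth and square integrable. This recovers the
solvability of the $\del\delbar$-equation in \cite[Theorem 1.1]{P}.

\subsection{The sum of the two closed images}
In the arXiv version of \cite{HP}, the exactness of the Varouchas sequences is
checked using the equality $V(\delbar\oplus\del)=V(\del)+V(\delbar)$ (Corollaries
7.11 and 7.12 there). The argument given shows that the two sides have the same
orthogonal complement, which by itself does not make the sum closed. For complete
K\"ahler metrics the equality is part of Proposition \ref{prop:five}. On coverings
we do not need it, thanks to the cut-off $E_\eps$.

\subsection{The compact case}
If $\square_A$ has a spectral gap, then $\im E_\eps=\HH_A$ for small $\eps$. In
particular, on a compact Hermitian manifold \eqref{eq:T} is an explicit injection
$H^{p,q}_\del\oplus H^{p,q}_\delbar\to H^{p,q}_{BC}\oplus H^{p,q}_A$.

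\end{document}
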